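\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\area}{area}

\title{Scott's inequality for pseudointegral triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McAllister and Williford proved that a rational triangle with polynomial
Ehrhart function and one interior lattice point has at most $9$, and never
exactly $7$, boundary lattice points. We treat an arbitrary number $i\ge1$
of interior lattice points and prove that the number $b$ of boundary lattice
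points satisfies $b\le\max\{2i+6,31\}$. This bound is sharp for every
$i\ge13$. For $i\ge36$, the values $b\ge2i$ that occur are exactly
$2i,\dots,2i+4$ and $2i+6$.

In addition, we construct such triangles with $(i,b)=(2,13)$, $(3,15)$, and
$(5,17)$. Thus Scott's inequality for integral polygons does fail for
pseudointegral triangles, but only for finitely many Ehrhart polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subseteq\R^2$ be a convex polygon with $i\ge1$ lattice points in its
interior and $b$ lattice points on its boundary. If $P$ is integral, then a
theorem of Scott \cite{Sco} says that $b\le2i+6$ unless $(i,b)=(1,9)$. The
polygon $P$ is \textbf{pseudointegral}, or a \textbf{PIP}, if its
\textbf{Ehrhart function} $\ehr_P(t)=|tP\cap\Z^2|$ agrees with a polynomial
for all integers $t\ge1$. Integral polygons are PIPs, and the Ehrhart
polynomial of a rational PIP carries the same information as the pair
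$(i,b)$. It is therefore natural to ask how much of Scott's theorem holds for
PIPs. Our starting point is the following answer for triangles with $i=1$.

\begin{theorem}[{\cite[Theorem 1.1]{MW}}]\label{thm:MW}
If a rational triangular PIP has $i=1$, then $1\le b\le9$ and $b\ne7$.
\end{theorem}

For general polygons with $i\ge2$, no bound on $b$ exists. Bohnert \cite{Boh}
found half-integral PIPs with $b=2i+7$, McAllister and Williford \cite{MW}
reached $b=5i+4$, and Lis \cite{Lis} recently realized every pair with $i\ge2$
and $b\ge1$. In Lis's construction, $b$ is unbounded already for pentagons.
(Lis also proves that $b\le11$ for all rational polygonal PIPs with $i=1$.)
The bound of Bohnert and Springer \cite{BS} for rational polygons grows with
the denominator.

Our first main result shows that triangles behave differently. It gives a
bound for every $i\ge1$, independent of the denominator.

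\begin{theorem}\label{thm:bound}
Let $T$ be a rational triangular PIP with $i\ge1$ interior and $b$ boundary
lattice points. Then
\[
  b\le\max\{2i+6,\,31\}.
\]
In particular, $b\le2i+6$ whenever $i\ge13$. Moreover, $b\le2i+8$ whenever
$i\ge6$.
\end{theorem}

Our second main result shows that the bound $2i+6$ is attained, and that the
missing value $7$ in Theorem~\ref{thm:MW} persists as the value $2i+5$.

\begin{theorem}\label{thm:gap}
For every $i\ge1$ and every
\[
  b\in\{2i,\ 2i+1,\ 2i+2,\ 2i+3,\ 2i+4,\ 2i+6\},
\]
some rational triangular PIP has $i$ interior and $b$ boundary lattice points.
If $i\ge36$, then no other value $b\ge2i$ occurs.
\end{theorem}

Below $2i$, most values are missing: only $O(i^{2/3})$ values of $b$ occur for
a given $i$ (Proposition~\ref{prop:sparse}). For integral triangles, gaps of
this kind were found by Hofscheier, Nill, and \"Oberg \cite{HNO}.

Our third main result shows that both theorems need some restriction on $i$,
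even if the case $i=1$ is set aside.

\begin{theorem}\label{thm:examples}
There are rational triangular PIPs with
\[
  (i,b)=(2,11),\ (2,12),\ (2,13),\ (3,13),\ (3,15),\ (5,17),
\]
all of which violate Scott's inequality, and with $(i,b)=(2,9),(3,11)$, for
which $b=2i+5$. For $i=2$, every $b$ with $1\le b\le13$ occurs.
\end{theorem}

Theorems~\ref{thm:MW}--\ref{thm:gap} give the exact maximum of $b$ for $i=1$
and for all $i\ge13$. We do not determine the maximum for $2\le i\le12$, nor
whether $b=2i+5$ occurs for $4\le i\le35$. Only finitely many pairs $(i,b)$
with $i\ge1$ and $b\ge2i$ remain undecided. We know of no triangular PIP with
$i\ge1$ and $b>2i+9$.

The proof of Theorem~\ref{thm:MW} in \cite{MW} rests on the fact that all edges
are at lattice distance $1$ from the interior lattice point, which is special
to $i=1$. We instead count lattice points along lines parallel to an edge. For
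the triangle itself, this idea is in \cite{Sco} and \cite{HNO}. Here we apply
it to the dilates, which turns pseudointegrality into identities between sums
of floor functions. For $i\ge3$, the first four dilates suffice. For $i=2$, we
need a dilate whose size is comparable to $b$.

Section~\ref{sec:prelim} puts the triangle in a standard position, and
Section~\ref{sec:count} derives the identities. Theorem~\ref{thm:bound} is
proved in Sections~\ref{sec:three} and~\ref{sec:two}, Theorem~\ref{thm:gap} in
Section~\ref{sec:gap}, and Theorem~\ref{thm:examples} in
Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

The \textbf{lattice length} of a segment with rational direction is its length
divided by that of a parallel primitive lattice vector. We use two known facts.

\begin{theorem}[{\cite[Theorem 3.1]{MWo}}]\label{thm:pick}
Let $P$ be a rational polygonal PIP, and let $D=2\area(P)$. Then $D=2i+b-2$ and
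$\ehr_P(t)=\frac D2t^2+\frac b2t+1$. The dilate $tP$ has $tb$ boundary lattice
points, and hence $1+(i-1)t+D\binom t2$ interior lattice points.
\end{theorem}

\begin{lemma}[{\cite[Sections 3 and 4]{MW}}]\label{lem:edges}
The line through each edge of a rational polygonal PIP contains a lattice
point, and $b$ is the sum of the lattice lengths of the edges.
\end{lemma}

From now on, $T$ is a rational triangular PIP with $i\ge1$. Choose an edge of
greatest lattice length and call it the \textbf{base}. By
Lemma~\ref{lem:edges}, after an affine lattice automorphism we have
\[
  T=\{(x,y): y\ge0,\ s_1y-a_1\le x\le a_2-s_2y\}
\]
with rational $a_j,s_j$. Put $s=s_1+s_2$. The base has length $L=a_1+a_2$, and
$T$ has height $H=L/s$. Note that $H>1$, since $i\ge1$. Let $q_j$ be the
denominator of $s_j$. The $j$th side has lattice length $H/q_j$, and
$a_j\in\frac1{q_j}\Z$ because its line contains a lattice point. Writing $\ell$
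for the total lattice length of the two sides, we have
\begin{equation}\label{eq:basic}
  \ell=H\Bigl(\frac1{q_1}+\frac1{q_2}\Bigr),\qquad b=L+\ell,\qquad D=LH,
  \qquad L\ge\frac b3.
\end{equation}
We measure the failure of Scott's inequality by
\[
  e=b-2i-6,\qquad\text{so that}\qquad D=4i+4+e=2b-8-e.
\]

\begin{lemma}\label{lem:height}
Suppose that $b\ge18$ and that $e=-1$ or $e\ge1$. Then $1<H<2$ and $0<\ell<4$.
\end{lemma}

\begin{proof}
Since $D<2b$ and $L\ge b/3$, we have $H<6$. Since $\ell\le2H$, we have
$D\ge H(b-2H)$. This concave function of $H$ is at least $2b$ at $H=3$ and at
$H=6$. Hence $H<3$ and $L>12$.

Suppose that $H\ge2$, and let $\kappa=1/q_1+1/q_2$. Then
\[
  8+e=2b-D=4\kappa-(L-2\kappa)(H-2).
\]
If $\kappa\le3/2$, this gives $e\le-2$. Otherwise $q_1=q_2=1$, so $L$ and
$2H=b-L$ are integers. Then either $H=2$ and $e=0$, or $H=5/2$ and $e<-4$. All
of these cases are excluded. So $H<2$, and $\ell\le2H<4$.
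\end{proof}

\section{Counting interior points of triangular PIPs}\label{sec:count}

In this section we assume that $1<H<2$, and we put $h=H-1$. Let $c_j=a_j-s_j$
and $c=c_1+c_2=Lh/H$. The line $y=1$ meets $T$ in the interval $[-c_1,c_2]$ and
contains all of its interior lattice points, so $i+1=\ce{c_1}+\ce{c_2}$. Define
\[
  \theta_j=\ce{c_j}-c_j\in[0,1),\qquad \theta=\theta_1+\theta_2=i+1-c.
\]
From \eqref{eq:basic} we get
\begin{equation}\label{eq:h}
  cH=D-L=2i-2+\ell,\qquad h=\frac{2i-2+\ell}{b-\ell},\qquad
  \frac hH=\frac{2i-2+\ell}{D}.
\end{equation}
Since $c=cH(1-h/H)$, it follows that
\begin{equation}\label{eq:theta}
  \theta=\frac{(2i-2+\ell)^2}{D}+3-i-\ell
        =\frac{(4-\ell)^2-e(i-3+\ell)}{D}.
\end{equation}

Because $L+\ell$ is an integer, we can choose $\alpha_j\equiv-a_j\pmod1$ with
$\alpha_1+\alpha_2=\ell$. For $(y,k)\in\Z^2$, let
\[
  \lambda_j(y,k)=\theta_jy+\alpha_jk\in\tfrac1{q_j}\Z,\qquad
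  \phi(y,k)=\fl{\lambda_1(y,k)}+\fl{\lambda_2(y,k)}.
\]
Shifting $\alpha_1$ and $\alpha_2$ by opposite integers does not change $\phi$.
Clearly
\begin{equation}\label{eq:phi}
  \theta y+\ell k-2<\phi(y,k)\le\theta y+\ell k.
\end{equation}

\begin{proposition}\label{prop:identity}
Let $t\ge1$, let $m$ be the greatest integer less than $tH$, and let
$\Phi(t)=\sum_{y=1}^m\phi(y,t-y)$. Then
\begin{equation}\label{eq:identity}
  \Phi(t)=\sum_{y=1}^m\bigl((i+1)y+b(t-y)-1\bigr)-1-(i-1)t-D\binom t2.
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] If $th\le1$, then $\Phi(t)=(3-i)\binom t2+t-1$.
\item[(b)] If $th>t-1$, then $\Phi(t)=-e\binom t2$.
\item[(c)] If $1/2<h\le3/4$, then $\Phi(4)=12-i-3e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $1\le y\le m$ and $k=t-y$. At height $y$, the interior of $tT$ is the
nonempty open interval from $-(c_1y+a_1k)$ to $c_2y+a_2k$. We have
\[
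  c_jy+a_jk=\ce{c_j}y+(a_j+\alpha_j)k-\lambda_j(y,k),
\]
where the integers $a_j+\alpha_j$ sum to $b$. So the interval contains
\[
  \ce{c_1y+a_1k}+\ce{c_2y+a_2k}-1=(i+1)y+bk-1-\phi(y,k)
\]
integers. Summing over $y$ and applying Theorem~\ref{thm:pick} gives
\eqref{eq:identity}. The three special cases have $m=t$, $m=2t-1$, and $m=6$,
respectively.
\end{proof}

In case (b), it helps to group the rows in pairs. For $1\le k<t$, let
\[
  \pi_j(t,k)=\fl{\lambda_j(t-k,k)}+\fl{\lambda_j(t+k,-k)}.
\]
The two arguments of the floor function sum to $2t\theta_j$, so
\begin{equation}\label{eq:pair}
  -1\le\fl{2t\theta_j}-1\le\pi_j(t,k)\le\fl{2t\theta_j}.
\end{equation}
With this notation, (b) reads
\begin{equation}\label{eq:paired}
  \sum_{j=1}^2\Bigl(\fl{t\theta_j}+\sum_{k=1}^{t-1}\pi_j(t,k)\Bigr)
  =-e\binom t2\qquad\text{if }h>1-\frac1t.
\end{equation}

\section{Triangles with at least three interior points}\label{sec:three}

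In this section we prove Theorem~\ref{thm:bound} for $i\ge3$.

\begin{proposition}\label{prop:three}
Suppose that $i\ge3$ and $e\ge1$. Then $b\le31$. If $i\ge6$, then also $e\le2$.
\end{proposition}

\begin{proof}
If $b<18$, then $i\le5$ and there is nothing to prove. So we may assume that
$1<H<2$ and $0<\ell<4$, by Lemma~\ref{lem:height}.

\emph{Case 1: $h\le1/2$.} Proposition~\ref{prop:identity}(a) gives
\[
  \phi(1,1)+\phi(2,0)=4-i.
\]
Here $\phi(1,1)\ge-1$ by \eqref{eq:phi}, and $\phi(2,0)\ge0$. Hence $i\le5$.
Since $\theta\ge0$, equation \eqref{eq:theta} gives $e(i-3)<16$. Thus $b\le23$
if $i=5$, and $b\le29$ if $i=4$.

If $i=3$, then $\phi(1,1)\ge1$ or $\phi(2,0)\ge1$, so $\theta+\ell\ge1$ or
$\theta\ge1/2$. By \eqref{eq:theta}, $D=(4+\ell)^2/(\theta+\ell)$. For
$0<\ell<4$, the two alternatives give
\[
  D\le\frac{(4+\ell)^2}{\max\{1,\ell\}}\le25
  \qquad\text{and}\qquad
  D\le\frac{(4+\ell)^2}{\ell+1/2}<32,
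\]
respectively. Therefore $b=D-4\le27$.

\emph{Case 2: $h>1/2$.} By \eqref{eq:pair} and \eqref{eq:paired} with $t=2$, we
have $e\le2$.

Suppose that $e=2$. If $h>2/3$, then \eqref{eq:paired} with $t=3$ has right side
$-6$ and left side at least $-4$. So $h\le2/3$. By \eqref{eq:h}, this says that
$2i+5\ell\le22$. Hence $i\le10$ and $b\le28$.

Suppose that $e=1$. If $\pi_j(2,1)=-1$, then $\fl{2\theta_j}=0$ by
\eqref{eq:pair}. So \eqref{eq:paired} with $t=2$ shows that $\pi_1(2,1)$ and
$\pi_2(2,1)$ are not both $-1$. Say $\pi_2(2,1)\ge0$. Shift $\alpha_1$ and
$\alpha_2$ by opposite integers so that $\fl{\lambda_2(1,1)}=0$. Then $\lambda_2$
is nonnegative at $(1,1)$ and at $(3,-1)$, and hence at $(y,4-y)$ for
$2\le y\le6$. Therefore
\[
  \sum_{y=2}^6\phi(y,4-y)\ge\fl{4\theta_1}+\pi_1(4,1)+\pi_1(4,2)\ge-2.
\]
If $h>3/4$, this gives $\Phi(4)\ge-2+\pi_1(4,3)+\pi_2(4,3)\ge-4$, whereas
Proposition~\ref{prop:identity}(b) gives $\Phi(4)=-6$. So $h\le3/4$. Now
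Proposition~\ref{prop:identity}(c) and \eqref{eq:phi} give
\[
  9-i=\Phi(4)\ge-2+\phi(1,3)\ge-3.
\]
Hence $i\le12$ and $b=2i+7\le31$.
\end{proof}

\section{Triangles with two interior points}\label{sec:two}

It remains to bound $b$ when $i=2$.

\begin{proposition}\label{prop:two}
If $i=2$, then $b\le31$.
\end{proposition}

Throughout this section, we suppose for a contradiction that $i=2$ and
$b\ge32$. We first use small dilates to find the shape of $T$. We then show that
one further dilate has the wrong number of interior lattice points.

We have $D=b+2\ge34$. Lemma~\ref{lem:height} applies, and
$h=(2+\ell)/(b-\ell)<1/4$. Put
\[
  \omega=\frac{(2+\ell)^2}{D},\qquad \tau=\fl{1/h},
\]
so that $\theta=1+\omega-\ell$ by \eqref{eq:theta}. Define
$\mu_1=\lambda_1-y$ and $\mu_2=\lambda_2$, and let
\[
  \Lambda=\mu_1+\mu_2=\omega y+\ell(k-y),\qquad
  \psi=\fl{\mu_1}+\fl{\mu_2}=\phi-y\le\Lambda.
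\]
We may add an integral linear form to one $\mu_j$ and subtract it from the
other. This changes neither $\Lambda$ nor $\psi$, and $\mu_j$ still takes values
in $\frac1{q_j}\Z$. We may also exchange the two sides of $T$.

\textbf{Level $t$} is the set of pairs $(y,t-y)$ with $1\le y\le t$.
Proposition~\ref{prop:identity}(a) says that
\begin{equation}\label{eq:level}
  \sum_{p\text{ on level }t}\psi(p)=-1\qquad\text{for }1\le t\le\tau.
\end{equation}

\begin{lemma}\label{lem:small}
We have $\ell<1/3$, $\omega<1/6$, and $\tau\ge13$.
\end{lemma}

\begin{proof}
We have $\psi(2,1)\le2\omega-\ell$ and $\psi(1,2)+\psi(3,0)\le4\omega-2\ell$. If
$\ell>2\omega$, both left sides are at most $-1$, contrary to \eqref{eq:level}.
So $\ell\le2\omega$, which gives $17\ell\le(2+\ell)^2$. This fails for
$1/3\le\ell\le4$. Hence $\ell<1/3$, and then $\omega<49/306<1/6$ and
$1/h>95/7>13$.
\end{proof}

\begin{lemma}\label{lem:shape}
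We may assume that
\[
  \mu_1(y,k)=uk-u'y,\qquad \mu_2(y,k)=vy-v'k,
\]
where $0<u'<u<1/2$ and $0\le v<1/4$, and that both forms are nonnegative at
$(1,1)$, $(1,2)$, and $(2,1)$. If $v'<0$, then $v=0$.
\end{lemma}

\begin{proof}
Call a pair $p$ \textbf{occupied} if the interval $[-\mu_1(p),\mu_2(p)]$ contains
an integer, or equivalently if $\psi(p)\ge0$. If also $\Lambda(p)<1$, this
integer is unique, and we denote it by $n(p)$. By Lemma~\ref{lem:small},
$\Lambda<1$ on levels $1$ to $4$, and also at every $(y,k)$ with
$0\le k\le y\le6$. So \eqref{eq:level} shows that each of the levels $1$ to $4$
has exactly one unoccupied pair.

In particular, $(1,0)$ is unoccupied. Hence, if $(d,0)$ is occupied, then $d$
does not divide $n(d,0)$. A sum of occupied pairs is occupied, and $n$ is
additive on every such sum below, since each has $\Lambda<1$.

Suppose that $(2,0)$ is occupied, so that $n(2,0)$ is odd. The relation
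$2(3,0)=3(2,0)$ shows that $(3,0)$ is unoccupied. So $(1,2)$ and $(2,1)$ are
occupied. The relations
\[
  2(2,2)=2(1,2)+(2,0),\qquad 2(3,1)=2(2,1)+(2,0)
\]
then show that both $(2,2)$ and $(3,1)$ are unoccupied, which is impossible.
Thus $(2,0)$ is unoccupied and $(1,1)$ is occupied.

Suppose that $(3,0)$ is occupied. Then so is $(2,1)$ or $(1,2)$, and one of
\[
  3(2,1)=3(1,1)+(3,0),\qquad 6(1,1)=3(1,2)+(3,0)
\]
shows that $3$ divides $n(3,0)$, a contradiction. So $(1,1)$, $(1,2)$, and
$(2,1)$ are all occupied.

The first two of these pairs form a basis of $\Z^2$, and
$3n(1,1)=n(1,2)+n(2,1)$. So $n$ agrees on all three with an integral linear
form. After adding this form to $\mu_1$ and subtracting it from $\mu_2$, both
forms are nonnegative at the three pairs. Since $(1,0)$ is unoccupied, one of
the forms is negative there, say $\mu_1$. Name the coefficients as in the
statement. Then
\begin{equation}\label{eq:uv}
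  \ell=u-v',\qquad \omega-\ell=v-u',\qquad u\ge2u'>0,\qquad v\ge2v'.
\end{equation}
We have $u\le\mu_1(1,2)\le\omega+\ell<1/2$. So $\fl{-u'}=-1$, and
$\psi(1,0)=-1$ gives $v\ge0$. Moreover
$u'\le\mu_1(1,1)=\omega-(v-v')\le\omega-v/2$. Hence
$v<\omega+u'\le2\omega-v/2$, and $v<\frac43\omega<\frac14$.

Finally, suppose that $v'<0$. Then $0<-v'<\ell<1$, so $a_1$ and $a_2$ have
fractional parts $1-u$ and $1+v'$. The base therefore contains
$\fl{a_1}+\fl{a_2}+1=b-1$ lattice points. The remaining boundary lattice point
has height $1$, so $c_1$ or $c_2$ is an integer. As $c_1\equiv u'$ and
$c_2\equiv-v\pmod1$, we get $v=0$.
\end{proof}

Since $c=3-\theta=2-(v-u')$ and $cH=2+\ell$, we have $2h=H(v-u')+\ell$. Together
with \eqref{eq:basic}, this gives
\begin{equation}\label{eq:key}
  \frac{2h}{H}=v+\frac1{q_2}-\Bigl(u'-\frac1{q_1}\Bigr).
\end{equation}
The last parenthesis is nonnegative, because $u'$ is a positive multiple of
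$1/q_1$.

\begin{lemma}\label{lem:q}
Let $q=q_2$. Then $v'=0$ and $v=1/q$. Moreover,
\[
  q\ge\tau,\qquad q-1\le\frac1h<q+1,\qquad u'\le\frac{u}{q-4}.
\]
\end{lemma}

\begin{proof}
For $t\le\tau$, consider the $2t$ integers $\fl{\mu_j(p)}$ with $j\in\{1,2\}$ and
$p$ on level $t$. Let $X(t)$ be the sum of the positive ones. By
\eqref{eq:level}, the negative ones sum to $-1-X(t)$. One of these is
$\fl{\mu_1(t,0)}$. Let $N\le\tau$ be maximal such that $X(t)=0$ for all $t\le N$.

On levels $1$ to $4$ we have $\mu_1\le\mu_1(1,3)$. On these levels we also have
$\mu_2\le4v$ if $v'\ge0$, and $\mu_2\le\mu_2(1,3)$ if $v'<0$. Since $4v<1$ and
\[
  \mu_j(1,3)=2\mu_j(1,2)-\mu_j(1,1)\le2(\omega+\ell)<1,
\]
it follows that $N\ge4$.

On level $N$, all values of $\mu_1$ and $\mu_2$ are less than $1$, and only
$\mu_1(N,0)$ is negative. Therefore
\begin{equation}\label{eq:N}
  u\ge(N-1)u',\qquad v\ge(N-1)v',\qquad Nv<1,\qquad \mu_j(1,N-1)<1.
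\end{equation}
These inequalities give $N(N-2)u'<1$ and $N(N-1)v'<1$. So on a level $t\le2N$,
all values exceed $-1$. On such a level, $\mu_1(y,k)<0$ forces $y>(N-1)k$ and
hence $k\le1$. Similarly, $\mu_2(y,k)<0$ forces $v'>0$ and $y=1$. Thus, for
$t\le\min\{2N,\tau\}$,
\begin{equation}\label{eq:X}
  X(t)\le2,\qquad\text{and}\qquad X(t)\le1\quad\text{if }v'\le0.
\end{equation}

If $N<\tau$, then $\mu_j(p)\ge1$ for some $j$ and some $p$ on level $N+1$. For
$d\in\{2,3\}$, the form $\mu_j$ is nonnegative at $d$ pairs with nonnegative
entries summing to $d$. These are the pairs with both entries positive, together
with $(0,d)$ if $j=1$ and $(d,0)$ if $j=2$. Adding them to $p$ shows that
$X(N+1+d)\ge d$ whenever $N+1+d\le\tau$. Since $N+4\le2N$, comparison with
\eqref{eq:X} gives
\[
  N\ge\tau-3,\qquad\text{and}\qquad N\ge\tau-2\quad\text{if }v'\le0.
\]

Now $H/h=1+1/h<\tau+2$, so \eqref{eq:key} yields
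\begin{equation}\label{eq:lower}
  v+\frac1q>\frac2{\tau+2}.
\end{equation}
Suppose that $v'\ne0$, so that $1/q\le|v'|$. If $v'>0$, then \eqref{eq:N} gives
$v+v'\le Nv/(N-1)<1/(N-1)$. If $v'<0$, then $v=0$ and \eqref{eq:N} gives
$|v'|<1/(N-1)$. In both cases $v+1/q<1/(\tau-4)$. This contradicts
\eqref{eq:lower}, as $\tau\ge13$. So $v'=0$.

If $v=0$, then $s_2=a_2-c_2$ is an integer, so $q=1$ and $\ell>1$, which is
false. So $v$ is a positive multiple of $1/q$. Since $\tau\le2N$, we have
$X(\tau)\le1$ by \eqref{eq:X}, and therefore $(\tau-1)v<1$. If $v\ge2/q$, then
$v+1/q<3/(2\tau-2)$, which again contradicts \eqref{eq:lower}.

Thus $v=1/q$ and $q\ge\tau$, whence $1/h<q+1$. Equation \eqref{eq:key} gives
$h/H\le1/q$, that is, $1/h\ge q-1$. Finally $N-1\ge\tau-3\ge q-4$, and the bound
on $u'$ follows from \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
By Lemma~\ref{lem:q}, we have $q\ge13$, $H\le q/(q-1)$, and
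\begin{equation}\label{eq:u}
  u=\ell=H\Bigl(\frac1q+\frac1{q_1}\Bigr).
\end{equation}
Since $1/q_1\le u'\le u/(q-4)$, this gives
\begin{equation}\label{eq:ubound}
  \frac1u\ge\frac qH-\frac q{q-4}>q-\frac52.
\end{equation}
In particular $u<1/10$, so $1/h=(b-u)/(2+u)>15$. Hence $q\ge15$, and
\eqref{eq:u} and \eqref{eq:ubound} give $1<qu<6/5$.

Write $D=2q+r$ with $r\in\Z$. Since $h/H=(2+u)/D$, equation \eqref{eq:key}
becomes
\begin{equation}\label{eq:r}
  u'-\frac1{q_1}=\frac{2(r-qu)}{q(2q+r)}.
\end{equation}
The left side is nonnegative, so $r\ge2$. The right side increases with $r$. If
$r\ge3$, then
\[
  \frac{18}{5q(2q+3)}<u'\le\frac u{q-4}<\frac6{5q(q-4)},
\]
which forces $q<15$. So $r=2$ and $b=2q$.

We next prove that
\begin{equation}\label{eq:two}
  u<(2q-5)u'\qquad\text{and}\qquad (q-1)u-(q-3)u'<1.
\end{equation}
By \eqref{eq:r}, $u'>4/(5q(q+1))$. Hence $(2q-5)u'>6/(5q)>u$, which is the first
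inequality. Also by \eqref{eq:r}, $u'>1/q_1$, so $u'\ge2/q_1$. Using
\eqref{eq:u}, $h\le H/q$, and $H(q-1)\le q$, we obtain the second:
\[
  (q-1)u-1=h-\frac Hq+\frac{H(q-1)}{q_1}\le\frac{qu'}2<(q-3)u'.
\]

Now take $t=2q-4$. By Lemma~\ref{lem:q}, $1<th\le2$. So \eqref{eq:identity}
holds with $m=t+1$, and it gives
\begin{equation}\label{eq:final}
  \sum_{y=1}^{t+1}\psi(y,t-y)=2t-b=2q-8.
\end{equation}
The form $\mu_2$ contributes $\sum_{y=1}^{2q-3}\fl{y/q}=q-2$ to this sum. The
values $\mu_1(t-k,k)$, for $-1\le k\le2q-5$, increase with $k$. By
\eqref{eq:two}, they are negative for $k\le1$ and less than $1$ for $k\le q-1$.
By \eqref{eq:ubound}, they are all less than $2$. So $\mu_1$ contributes at most
$-3+(q-4)$. The total is at most $2q-9$, contradicting \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Use Theorem~\ref{thm:MW} for $i=1$, Proposition~\ref{prop:two} for $i=2$, and
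Proposition~\ref{prop:three} for $i\ge3$.
\end{proof}

\section{Missing numbers of boundary points}\label{sec:gap}

We now prove our second main result. The existence part is elementary. The
content of the theorem is the exclusion of all other values.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $i\ge36$. By Theorem~\ref{thm:bound}, we need only exclude $b=2i+5$, that
is, $e=-1$. In that case Lemma~\ref{lem:height} applies, and \eqref{eq:h} and
\eqref{eq:theta} give
\[
  h>\frac{2i-2}{2i+5}>\frac23,\qquad
  \theta=\frac{(4-\ell)^2+\ell+i-3}{4i+3}<\frac{i+13}{4i+3}\le\frac13.
\]
The right side of \eqref{eq:paired} with $t=3$ equals $3$. By \eqref{eq:pair},
the left side is at most $2\fl{6\theta_1}+2\fl{6\theta_2}\le2\fl{6\theta}\le2$.
This is a contradiction.

For existence, let $i\ge1$ and $q_1,q_2\in\{1,2,4\}$, and put
$\kappa=1/q_1+1/q_2$. Consider
\[
  T=\conv\{(0,0),\ (-2/q_1,\,2),\ (2i-2+2/q_2,\,2)\}.
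\]
For $q\in\{1,2,4\}$ and $n\in\Z$, the fractional parts of $(2n-1)/q$ and $2n/q$
sum to $1-1/q$. Therefore
\begin{align*}
  \ehr_T(t)&=\sum_{y=0}^{2t}\bigl(\fl{y/q_1}+\fl{y/q_2}+(i-1)y+1\bigr)\\
           &=2(i-1+\kappa)t^2+(i-1+2\kappa)t+1.
\end{align*}
So $T$ is a PIP. By Theorem~\ref{thm:pick}, it has $i$ interior and
$2i-2+4\kappa$ boundary lattice points. The values of $4\kappa$ are
$2,3,4,5,6,8$.
\end{proof}

Integral polygons with $i\ge2$ interior lattice points have $2i+4$ different
Ehrhart polynomials \cite{Sco}. Triangular PIPs have far fewer, as the following
analogue of the gaps in \cite{HNO} shows.

\begin{proposition}\label{prop:sparse}
The rational triangular PIPs with $i\ge1$ interior lattice points have
$O(i^{2/3})$ different Ehrhart polynomials.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:bound}, we may assume that $i>10$. Let $n=\fl H$. For
$1\le y\le n$, there are at least $L-sy-1$ interior lattice points of $T$ at
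height $y$. Summing over $y$ gives
\[
  2(i+n)\ge2nL-sn(n+1)=D-L+s(H-n)(n+1-H).
\]
As $D-L=2i-2+\ell$, we get $s(H-n)(n+1-H)\le2H+2$. Let $H_0\ge1$ be an integer
nearest to $H$. Then $L|H-H_0|\le4H(H+1)$. Since $\ell\le2H\le3H_0$, it follows
that
\[
  |2i-2-(H_0-1)b|=|L(H-H_0)-\ell H_0|\le18H_0^2.
\]
This forces $H_0\ge2$, and it leaves $O(H_0)$ values of $b$ for each $H_0$. If
$b\ge i^{2/3}$, then $H\le3D/b\le3+6i^{1/3}$. Summing over $H_0$ gives the claim.
\end{proof}

\section{New Ehrhart polynomials of triangles}\label{sec:examples}

We finish with the triangles of Theorem~\ref{thm:examples}. Their base vertices
were chosen to be lattice points or T-singularities, following the explanation of
period collapse by Kasprzyk and Wormleighton \cite{KW}. The verification does not
use this. It needs only the following standard finite test.

\begin{lemma}\label{lem:test}
Let $T$ be a rational triangle whose vertices have denominators $r_0,r_1,r_2$,
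and let $R=r_0+r_1+r_2$. Let $f$ be a polynomial of degree $2$ with $f(0)=1$. If
$\ehr_T(t)=f(t)$ for $1\le t<R$, then $\ehr_T=f$.
\end{lemma}

\begin{proof}
Tile the cone over $T$ by translates of its fundamental parallelepiped, as in
\cite[Chapter 3]{BR}. This shows that
$\bigl(1+\sum_{t\ge1}\ehr_T(t)z^t\bigr)\prod_j(1-z^{r_j})$ is a polynomial of
degree less than $R$. The same is true with $f$ in place of $\ehr_T$. The two
polynomials agree modulo $z^R$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
For $T=\conv\{(-a_1,0),(a_2,0),(0,H)\}$, we have
\[
  \ehr_T(t)=\sum_{0\le y\le tH}
  \bigl(\fl{a_1(t-y/H)}+\fl{a_2(t-y/H)}+1\bigr).
\]
Evaluating this sum gives the following table.
\begin{center}\small
\begin{tabular}{c|ccc|c|l}
$(i,b)$ & $a_1$ & $a_2$ & $H$ & $R$ & $\ehr_T(1),\dots,\ehr_T(R-1)$\\ \hline
$(2,9)$  & $9/4$  & $6$    & $4/3$ & $8$  & $11,32,64,107,161,226,302$\\
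$(2,11)$ & $13/6$ & $26/3$ & $6/5$ & $14$ & $13,38,76,127,191,268,358,$\\
         &        &        &       &      & \quad$461,577,706,848,1003,1171$\\
$(2,12)$ & $5$    & $20/3$ & $6/5$ & $9$  & $14,41,82,137,206,289,386,497$\\
$(2,13)$ & $5$    & $15/2$ & $6/5$ & $8$  & $15,44,88,147,221,310,414$\\
$(3,11)$ & $5$    & $5$    & $3/2$ & $4$  & $14,42,85$\\
$(3,13)$ & $0$    & $34/3$ & $3/2$ & $6$  & $16,48,97,163,246$\\
$(3,15)$ & $0$    & $95/7$ & $7/5$ & $13$ & $18,54,109,183,276,388,519,$\\
         &        &        &       &      & \quad$669,838,1026,1233,1459$\\
$(5,17)$ & $25/3$ & $25/3$ & $3/2$ & $8$  & $22,68,139,235,356,502,673$
\end{tabular}
\end{center}
In each row, the listed numbers are the values of
$\frac{2i+b-2}{2}t^2+\frac b2t+1$. By Lemma~\ref{lem:test}, each triangle is a
PIP with this Ehrhart polynomial. By Theorem~\ref{thm:pick}, it has the stated
numbers of interior and boundary lattice points.

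Now let $i=2$. The table covers $b=9,11,12,13$, and Theorem~\ref{thm:gap} covers
$b=4,\dots,8$ and $b=10$. The integral triangle $\conv\{(0,0),(1,0),(2,5)\}$ has
$b=3$. Triangular PIPs with $b=1$ and $b=2$ were constructed by McAllister and
Moriarity \cite{MM}; see also \cite[Section 2]{MW}.
\end{proof}

\end{document}
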